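\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}

\title{Angular Dependence of Coherent Pion Production by Neutrinos\\ in the Coulomb Field of the Nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calculations of coherent pion production based on the Partially Conserved Axial Current hypothesis (PCAC) are isotropic around the momentum transfer and leave out the electric field of the nucleus. We derive the charged current angular distribution with this field acting on both the lepton and the pion, to all orders in $Z\alpha_{\rm em}$. The lepton mass, pion absorption and a finite coherence length are kept, and the result is complete through first order in $(E_\pi R)^{-1/2}$, with $R$ the nuclear radius. At leading order the field cancels. At first order it generates two azimuthal correlations: one in the lepton plane, opposite for neutrinos and antineutrinos, and one normal to that plane. We give closed forms for them, a sum rule with a lower bound, and the distribution relative to the beam.
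\end{abstract}
\maketitle

\section{Introduction}

Coherent pion production was seen in 1983 by the Aachen-Padova experiment \cite{AP}, and Rein and Sehgal \cite{RS} described it with Adler's theorem \cite{Adler}. Later calculations added the muon mass and used pion-carbon data \cite{RS2,KPG,PS,BS}. Higuera and Paschos \cite{HP} converted one of them into distributions in the polar and azimuthal angles of the pion around the beam, and found both sharply peaked. Experiments have since moved to heavier targets. MINERvA has measured the charged current reaction on carbon, iron and lead \cite{MINERvA}, MicroBooNE has measured it on argon \cite{MicroBooNE}, and it has been proposed as a flux standard for DUNE \cite{Jung}. A recent review is \cite{NuSTEC}.

On such targets the electric field is strong. The parameter $\eta=Z\alpha_{\rm em}$ is $0.60$ for lead, and a charged particle leaving the nucleus receives a momentum of order $\eta/R$, comparable to the width $1/R$ of the diffraction peak. The PCAC calculations omit this field. Amaro \emph{et al.} \cite{Amaro} included it for the pion in a low energy model, with a plane wave for the lepton. Photon exchange has been computed at lowest order for hard meson production on nucleons \cite{KSS}, and the reaction $\nu\gamma\to l\pi$ was studied in \cite{Alikhanov}. Azimuthal asymmetries from Coulomb-nuclear interference have been discussed for pion pairs in heavy ion collisions \cite{UPC}. We know of no calculation of the neutrino angular distribution in which the field acts on both outgoing particles.

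In section \ref{sec:pcac} we recall the PCAC models and obtain the amplitude in the presence of the field. In section \ref{sec:angular} we derive the angular distribution, Eq.~(\ref{main}), which is our main result, and work out its consequences. Section \ref{sec:summary} contains the conclusions and the range of validity. The lepton wave function and the integrals are given in the Appendix.

\section{Coherent Pion Production in the PCAC Framework with a Coulomb Field}
\label{sec:pcac}

We study the reaction
\begin{equation}
\nu_l(k)+A\to l^-(k')+A+\pi^+(p).
\end{equation}
The lepton has mass $m$, energy $E'$ and momentum $\kappa$ transverse to the beam. Neglecting the recoil energy we write $q=k-k'$, $Q^2=-q^2$, $\nu=E-E'=E_\pi$ and $y=\nu/E$. The momentum taken from the nucleus is $\vec\Delta=\vec p-\vec q$, so that $t=-\vec\Delta^{\,2}$, and $\alpha$ is the azimuth of the pion around $\vec q$.

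The model of \cite{KPG,PS}, on which \cite{HP} is based, gives for $\nu^2\gg Q^2$
\begin{equation}\label{old}
\frac{d\sigma}{dQ^2\,d\nu\,dt\,d\alpha}=\frac{G_F^2|V_{ud}|^2f_\pi^2}{4\pi^3}\,\frac{1-y}{\nu}\,C\,\frac{d\sigma^{\pi A}}{dt},
\end{equation}
in the convention $f_\pi=130$ MeV. Here $C$ is Adler's screening factor \cite{Adler,RS2,BS},
\begin{equation}\label{C}
C=(1-c)^2+d^2,\qquad c=\frac{ym^2}{2D},\qquad d=\frac{ym\kappa}{2D},
\end{equation}
with $D=(1-y)(Q^2+m_\pi^2)\simeq\kappa^2+ym^2+(1-y)m_\pi^2$.

This formula has three limitations. First, the incident pion is off shell. Bel'kov and Kopeliovich \cite{BK} accounted for this with a Glauber amplitude containing the longitudinal momentum transfer. Second, the isotropy in $\alpha$ is an assumption, and Hern\'andez, Nieves and Vicente Vacas \cite{HNV} stressed that every distribution relative to the beam depends on it. Third, the measured $d\sigma^{\pi A}/dt$ contains the Rutherford amplitude and a Coulomb phase, and Eq.~(\ref{old}) does not say what to do with them.

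We treat the three together by expanding in
\begin{equation}
\lambda=(\nu R)^{-1/2}
\end{equation}
at fixed $y$ and $\eta$. Coherence requires $|\vec\Delta|\lesssim1/R$, and hence $Q^2+m_\pi^2\lesssim\nu/R$. We therefore count $\kappa$, $m$ and $m_\pi$ as $O(\lambda\nu)$, and the angles to the beam as $O(\lambda)$. As usual in eikonal theory, the orders refer to an asymptotic expansion. Our assumptions are the following.

(i) The nucleus is static and has spin zero. Its field is an external potential $V(r)$, equal to $\eta/r$ outside the charge. Radiative corrections not enhanced by $Z$ are omitted.

(ii) The matrix element of the pion field, $\Phi(x)=\langle\pi A,{\rm out}|\pi(x)|A\rangle$, obeys a wave equation with a local optical potential,
\begin{equation}\label{KG}
(\mathcal D^2+m_\pi^2)\Phi=2i|\vec p\,|\,w(r)\,\Phi,\qquad \mathcal D_0\Phi=i(\nu-V)\Phi .
\end{equation}
The complex function $w$ is of order $1/R$ and varies on the scale $R$. At lowest order in the density, ${\rm Re}\,w$ is half the inverse mean free path.

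(iii) Apart from the pion pole, the weak current is local:
\begin{equation}\label{J}
J^\mu=-f_\pi\mathcal D^\mu\Phi+a^\mu(x)\,\Phi .
\end{equation}
The components of $a^\mu$ are at most of order $f_\pi w$ and take their values in uniform matter of the local density. The corrections to this are of relative order $1/(\Lambda R)$, where $\Lambda$ is a hadronic scale that we count as comparable to $\nu$. They include density gradients and the direct coupling of the field strength to the structure of the pion.

In uniform matter the only direction is that of the pion, $\vec n_\pi$. Parity then forbids a contribution of the vector current, and rotational symmetry forbids a component $\vec a_\perp$ normal to $\vec n_\pi$. Both are therefore $O(\lambda^2f_\pi w)$.

In an electromagnetic field PCAC holds with the covariant derivative \cite{Adler2}, $\mathcal D_\mu J^\mu=f_\pi m_\pi^2\Phi$. With Eqs.~(\ref{KG}) and (\ref{J}) it gives $\mathcal D_\mu(a^\mu\Phi)=2i|\vec p\,|f_\pi w\Phi$. The left side equals $i\nu(a^0-\vec n_\pi\cdot\vec a\,)\Phi$ up to terms smaller by $1/(\nu R)$, so that
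\begin{equation}\label{ward}
a^0-\vec n_\pi\cdot\vec a=2f_\pi w\,[1+O(\lambda^2)] .
\end{equation}

Let $\psi$ be the outgoing lepton wave in the field and $\psi_\nu$ the left-handed neutrino wave. We set $L^\mu=\bar\psi\gamma^\mu\psi_\nu$ and $\ell=\bar\psi\psi_\nu$. The Dirac equation gives $\mathcal D_\mu L^\mu=im\ell$, which allows us to integrate the pole term by parts. In units of $\sqrt{EE'}$, the Appendix shows that $\vec n_\pi\cdot\vec L=L^0+O(\lambda^2)$ and $\vec L_\perp=O(\lambda)$. Hence only the combination (\ref{ward}) is needed, and up to a phase the amplitude is
\begin{equation}\label{M}
\mathcal M=\sqrt2\,G_FV_{ud}\int d^3x\,L_\mu J^\mu
=\sqrt2\,G_FV_{ud}f_\pi\int d^3x\,\Phi\,\big(2wL^0+im\ell\big),
\end{equation}
with an error of relative order $\lambda^2$. The transverse currents, which are responsible for the objection of \cite{HNV}, enter through $\vec L_\perp\cdot\vec a_\perp$ and are of relative order $\lambda^3$. Any dependence on $\alpha$ at order $\lambda$ is thus contained in Eq.~(\ref{M}).

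\section{Angular Dependence}
\label{sec:angular}

We take the beam along $\hat z$, the transverse part of $\vec q$ along $\hat x$, and $\hat y=\hat z\times\hat x$. The pion has polar angle $\theta$ and azimuth $\phi$. Both $\phi$ and $\alpha$ are measured from $\hat x$ towards $\hat y$, so $\alpha=0$ lies in the lepton plane on the side away from the lepton. With $\vec n_l$ the lepton direction, the opening angle $\Theta$ is given by
\begin{equation}
\vec n_\pi-\vec n_l=\Theta\,\hat x+O(\lambda^2),\qquad \Theta=\frac{\kappa}{\nu(1-y)} .
\end{equation}
Inside integrals we write $\vec x=(\vec b,z)$, with the axes tilted so that $z$ runs along $\vec n_\pi$. Then $\vec\Delta=(\Delta_\perp\cos\alpha,\Delta_\perp\sin\alpha,-q_L)$. Squaring $\vec q=\vec p-\vec\Delta$ gives
\begin{equation}\label{qL}
q_L=\frac{Q^2+m_\pi^2+t}{2|\vec p\,|}=\frac{D}{2\nu(1-y)}\,[1+O(\lambda^2)] .
\end{equation}

The eikonal solution of Eq.~(\ref{KG}) is
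\begin{equation}
\Phi=e^{-i\vec p\cdot\vec x}\,S\,\exp\Big[-i\!\int_0^\infty\! V(\vec x+s\vec n_\pi)\,ds\Big],\qquad
S=\exp\Big[-\!\int_0^\infty\! w(\vec x+s\vec n_\pi)\,ds\Big].
\end{equation}
The terms dropped from the wave equation are of order $1/R^2$ and those kept are of order $\nu/R$, so the error is $O(\lambda^2)$. The lepton carries a Coulomb phase of the opposite sign along its own path. The product contains the convergent phase
\begin{equation}\label{delta}
\delta(\vec x)=\int_0^\infty\big[V(\vec x+s\vec n_l)-V(\vec x+s\vec n_\pi)\big]\,ds .
\end{equation}
We also need the transverse impulse $\vec K=K\,\vec b/b=-\int_0^\infty\vec\nabla_\perp V(\vec x+s\vec n_\pi)\,ds$ and the transform
\begin{equation}
\mathcal F[g]=\int d^3x\;e^{-i\vec\Delta\cdot\vec x}\,S\,g ,
\end{equation}
defined with a convergence factor at infinity. We insert the lepton waves (\ref{lep}) of the Appendix into Eq.~(\ref{M}). For lepton helicity $\mp$ this gives $\mathcal M_\mp=4\sqrt{2EE'}\,G_FV_{ud}f_\pi\mathcal A_\mp$, where
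\begin{equation}\label{A}
\mathcal A_-=\mathcal F\Big[\Big(w+\frac{im^2}{4E'}\Big)e^{i\delta}\Big],\qquad
\mathcal A_+=\frac{im}{4E'}\,\mathcal F\big[(-\kappa+K_x-iK_y)\,e^{i\delta}\big].
\end{equation}
No expansion in $\eta$ has been made. The flux factor $1/2E$ and the phase space for a static source give
\begin{equation}\label{ps}
d\sigma=\frac{G_F^2|V_{ud}|^2f_\pi^2}{8\pi^5}\,\frac{d\nu}{\nu}\,d^2k'_\perp\,d^2p_\perp\,\big(|\mathcal A_-|^2+|\mathcal A_+|^2\big).
\end{equation}

Each Coulomb phase separately varies by $O(\eta)$ across the nucleus. Their difference is small for any $\eta$ of order one:
\begin{equation}\label{Psi}
\delta=\Theta\,b_x\Psi+O(\lambda^2),\qquad
\vec b\,\Psi(b,z)=-\int_0^\infty s\,\vec\nabla_\perp V(\vec x+s\vec n_\pi)\,ds .
\end{equation}
Three integrals then describe the nucleus,
\begin{align}
T_0&=2\pi\int b\,db\,J_0(b\Delta_\perp)\int dz\,e^{iq_Lz}\,S\,w,\nonumber\\
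T_1&=2\pi\int b\,db\,J_1(b\Delta_\perp)\int dz\,e^{iq_Lz}\,S\,w\,b\,\Psi,\label{T}\\
T_2&=2\pi\int b\,db\,J_1(b\Delta_\perp)\int dz\,e^{iq_Lz}\,S\,K .\nonumber
\end{align}
Integration over the direction of $\vec b$ shows that $\mathcal F[w]=T_0$, $i\mathcal F[w\delta]=\Theta T_1\cos\alpha$ and $i\mathcal F[\vec K]=T_2(\cos\alpha,\sin\alpha)$. Since $\partial_zS=wS$, an integration by parts gives
\begin{equation}\label{parts}
\mathcal F[g]=\frac{i}{q_L}\,\mathcal F[wg+\partial_zg].
\end{equation}
Equation (\ref{Psi}) implies $\partial_z\delta=-\Theta K_x$, and therefore
\begin{equation}
\mathcal F[e^{i\delta}]=\frac{i}{q_L}\big\{T_0+\Theta\cos\alpha\,(T_1-T_2)\big\}
\end{equation}
through first order. Using $c=m^2/(4E'q_L)$ and $d=m\kappa/(4E'q_L)$ we find
\begin{align}
\mathcal A_-&=(1-c)\,(T_0+\Theta\cos\alpha\,T_1)+c\,\Theta\cos\alpha\,T_2,\\
\mathcal A_+&=d\,\Big\{T_0+\Theta\cos\alpha\,(T_1-T_2)+\frac{q_L}{\kappa}\,e^{-i\alpha}\,T_2\Big\}.
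\end{align}
We square these, use $d^2q_L/\kappa=yc\,\Theta/4$, and substitute $d^2k'_\perp=\pi(1-y)\,dQ^2$ and $d^2p_\perp=\frac12\,dt\,d\alpha$. The result is
\begin{align}\label{main}
\frac{d\sigma}{dQ^2\,d\nu\,dt\,d\alpha}=\frac{G_F^2|V_{ud}|^2f_\pi^2}{16\pi^4}\,\frac{1-y}{\nu}
\Big\{&\,C|T_0|^2+2\Theta\cos\alpha\;{\rm Re}\big[T_0^*(CT_1+BT_2)\big]\nonumber\\
&+\tfrac12\,yc\,\Theta\sin\alpha\;{\rm Im}\big[T_0^*T_2\big]+O(\lambda^2R^4)\Big\},
\end{align}
with $B=c(1-c)-d^2+yc/4$.

The first term is known. It is Eq.~(\ref{old}) with $d\sigma^{\pi A}/dt$ replaced by $|T_0|^2/4\pi$, and $T_0$ is the Glauber amplitude of \cite{BK,HNV}. What is new about this term is that it remains correct when $\eta$ is not small. For $q_LR\ll1$ the profile in $T_0$ is $1-e^{-\int w\,dz}$, whereas that of elastic $\pi^+A$ scattering is $1-e^{-\int(w+iV)dz}$. Thus both the Rutherford term and the Coulomb-nuclear phase must be removed from pion data before they are used. Distorting the pion wave alone would leave a spurious effect of order $\eta$. The cancellation has the same origin as that for a narrow pair of opposite charges in pair production \cite{BM}.

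The other two terms are the complete first order correction. Since $T_1$ and $T_2$ are linear in $V$, all higher powers of $\eta$ are absent at this order. Both terms vanish on integration over $\alpha$. At given $w$, rates and cuts on $|t|$ therefore feel the field only at order $\lambda^2$.

The antineutrino result follows by CP, which reverses $V$ and reflects $\alpha\to-\alpha$. With $w$ taken for the $\pi^-$, the $\cos\alpha$ term changes sign and the $\sin\alpha$ term does not.

The $\cos\alpha$ term is a displacement of the diffraction peak. On leaving the nucleus the $\pi^+$ gains momentum and the $l^-$ loses it, along slightly different directions. This is the idea of the effective momentum approximation \cite{Engel}, and Eq.~(\ref{main}) determines which average of the potential enters. To find it we set $m=0$ and define
\begin{equation}
\Gamma(b)=\int dz\,e^{iq_Lz}Sw,\qquad \Gamma_1(b)=\int dz\,e^{iq_Lz}Sw\Psi,\qquad \Sigma(q_L)=\int d^2b\,|\Gamma|^2 .
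\end{equation}
The amplitude is the Fourier transform of $\Gamma+i\Theta b_x\Gamma_1$, and $\Delta_x$ acts on it as $-i\partial/\partial b_x$. One integration by parts gives the mean imbalance at fixed $\nu$ and $Q^2$,
\begin{equation}\label{mean}
\langle\Delta_x\rangle=-\frac{\Theta}{\Sigma}\int d^2b\;b\;{\rm Re}\big[\Gamma_1^*\,\partial_b\Gamma\big].
\end{equation}

Suppose now that $w$ is real and $\nu\gg m_\pi^2R$. The sum over $Q^2$ is then an integral over $0<q_L<\infty$. Both $\Sigma$ and the integral in Eq.~(\ref{mean}) are even in $q_L$, so Parseval's theorem applies. With $U=Sw$, the mean of $\Delta_x/\Theta$ over all events becomes
\begin{equation}
-\frac{\int d^3x\;\Psi\,U\,b\,\partial_bU}{\int d^3x\,U^2}=\frac{\int d^3x\,U^2\;\vec\nabla_\perp\!\cdot(\vec b\,\Psi)}{2\int d^3x\,U^2}.
\end{equation}
In the divergence of Eq.~(\ref{Psi}) we use $\nabla_\perp^2V=-4\pi\eta\rho-\partial_z^2V$, where $\rho$ is the charge density normalized to one, and $\int_0^\infty s\,\partial_s^2V\,ds=V(r)$. We obtain the sum rule
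\begin{equation}\label{sum}
\Big\langle\frac{\Delta_x}{\Theta}\Big\rangle=
\frac{\int d^3x\,U^2\Big[\frac12V(r)+2\pi\eta\int_0^\infty s\,\rho(\vec x+s\vec n_\pi)\,ds\Big]}{\int d^3x\,U^2}\;\ge\;\frac{\eta}{2R}.
\end{equation}
The inequality holds whenever $w$ and $\rho$ vanish for $r>R$, because then $V\ge\eta/R$ inside. The effect therefore has a definite sign and a minimum size, whatever the strength and shape of the absorption. The bound is $8$ MeV for lead (Table \ref{table}), and the right side is approached when $U$ is concentrated on the rear surface.

Two idealized nuclei can be solved in closed form, as shown in the Appendix. We keep $m=0$ and put $\xi=R\Delta_\perp$ and $u=Rq_L$. For a black sphere with $u\ll1$ and any charge distribution inside it,
\begin{equation}\label{black}
\frac{d\sigma}{dt\,d\alpha}\propto\frac{J_1(\xi)}{\xi^2}\Big\{J_1(\xi)+2\eta\Theta\cos\alpha\Big[\frac{\sin\xi}{\xi}-J_0(\xi)\Big]\Big\}.
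\end{equation}
The asymmetry between events with $\cos\alpha>0$ and $\cos\alpha<0$ is
\begin{equation}\label{Ax}
A_x=\Big(2-\frac{16}{\pi^2}\Big)\eta\,\Theta\simeq0.38\,\eta\,\Theta .
\end{equation}
For a uniform transparent sphere and any $u$, with $\tilde\jmath_n=j_n(X)/X^n$ and $X^2=\xi^2+u^2$,
\begin{equation}\label{transp}
\frac{d\sigma}{dt\,d\alpha}\propto\tilde\jmath_1\Big\{\tilde\jmath_1+\eta\Theta\,\xi\cos\alpha\,\big[3\tilde\jmath_2-3\tilde\jmath_3+(\xi^2-u^2)\tilde\jmath_4\big]\Big\}.
\end{equation}
Near the center of the peak the modulation is $\frac13\eta\Theta\xi\cos\alpha$ in the first case and $\frac{18}{35}\eta\Theta\xi\cos\alpha$ in the second, so its size depends only moderately on the absorption. For lead at $\Theta=0.2$, Eq.~(\ref{Ax}) gives $+4.5\%$ for neutrinos and $-4.5\%$ for antineutrinos.

The $\sin\alpha$ term violates parity and is proportional to $m^2$. For the black sphere with $u\ll1$, the asymmetry between the two sides of the lepton plane is
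\begin{equation}\label{Ay}
A_y=-\frac{8}{\pi^2}\,\frac{\eta\,y^2m^2\kappa}{C\,D^2R}.
\end{equation}
For muons on lead with $y=0.5$ and $\kappa=70$ MeV this is about $-1\%$.

We come finally to the observable of \cite{HP}, in which $E_\pi$, $\theta$ and $\phi$ are fixed and the polar angle of the lepton is integrated. In Eq.~(\ref{ps}) we have $d^2k'_\perp d^2p_\perp=2\pi\nu^2\kappa\,d\kappa\,\theta\,d\theta\,d\phi$, with $\kappa=\nu\theta-\Delta_x+O(\lambda/R)$ and $\Delta_y=\nu\theta\phi$. We expand around $\kappa=\nu\theta$. The first order terms of this expansion are odd in $\Delta_x$, as is the $\cos\alpha$ term, and they integrate to zero. With a relative error $O(\lambda^2)$,
\begin{equation}\label{beam}
\frac{d\sigma}{dE_\pi\,d\theta\,d\phi}=\frac{G_F^2|V_{ud}|^2f_\pi^2}{4\pi^4}\,\nu^2\theta^2\int_{-\infty}^{\infty}d\Delta_x\Big\{C|T_0|^2+\frac{yc\,\theta}{2(1-y)}\,\frac{\Delta_y}{\Delta_\perp}\,{\rm Im}\big[T_0^*T_2\big]\Big\},
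\end{equation}
where $C$, $c$ and $q_L$ are evaluated at $\kappa=\nu\theta$. The second term is odd in $\phi$, while the distribution of \cite{HP} is even. Integrating over $\phi$ we obtain
\begin{equation}\label{polar}
\frac{d\sigma}{dE_\pi\,d\cos\theta}=\frac{G_F^2|V_{ud}|^2f_\pi^2}{\pi^2}\,\nu\,C\,\Sigma(q_L),\qquad
q_L=\frac{\nu^2\theta^2+ym^2+(1-y)m_\pi^2}{2\nu(1-y)} .
\end{equation}
The two peaks thus measure different properties of the nucleus. The peak in $\theta$ follows the longitudinal form factor $\Sigma$ and has a width of order $[2(1-y)/\nu R]^{1/2}$. The peak in $\phi$ follows the transverse diffraction pattern and has a width of order $1/(\nu R\theta)$. For the neutral current one sets $\eta=m=0$, drops $|V_{ud}|^2$ and divides by two.

\section{Summary}
\label{sec:summary}

We derived the angular distribution of charged current coherent pion production in the Coulomb field of the nucleus, to all orders in $Z\alpha_{\rm em}$ and through first order in $(E_\pi R)^{-1/2}$. At leading order the field cancels between the lepton and the pion, which fixes the pion-nucleus amplitude that belongs in the PCAC formula. At first order the isotropy around $\vec q$ assumed in \cite{HP} and in the other PCAC models fails. Under assumptions (i)--(iii) the field is the only cause of this failure, and Eq.~(\ref{main}) gives it with no input beyond the optical potential and the charge density. The asymmetry in the lepton plane is several per cent on lead, reverses for antineutrinos, and obeys the sum rule (\ref{sum}).

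The expansion requires $\nu R\gg1$, $E'R\gg1$ and $Q^2\ll\Lambda^2$. The lepton mass terms also require $\sqrt D\,R\gg1$, which is about $5$ or more for lead at $y=0.5$. These conditions are best met by heavy nuclei at pion energies of a few GeV. For light nuclei in the $\Delta(1232)$ region the transverse currents can compete with the field, and microscopic models remain necessary. We have not evaluated Eq.~(\ref{T}) for realistic densities or computed the incoherent background, and the numbers quoted are values of the closed forms.

We are not aware of a measurement of either asymmetry. The quantity $\Delta_x$ is the imbalance of the lepton and pion transverse momenta in the lepton plane, up to the known tilt of the axes, and is built from the same two tracks as $|t|$. A comparison of lead with carbon, or of neutrinos with antineutrinos, would test the prediction.

\section*{Appendix}

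In the chiral representation, with $\vec P=-i\vec\nabla$, the lepton obeys
\begin{equation}\label{Dirac}
(E'+V+\vec\sigma\cdot\vec P)\psi_L=m\psi_R,\qquad (E'+V-\vec\sigma\cdot\vec P)\psi_R=m\psi_L .
\end{equation}
Hence $[(E'+V)^2+\nabla^2-m^2\pm i\vec\sigma\cdot\vec\nabla V]\psi_{L,R}=0$. The spin term is of order $1/R^2$, like the other terms dropped in the eikonal approximation. Each of $\psi_L$ and $\psi_R$ is therefore its free value times $e^{-i\chi}$, where $\chi=\int_0^\infty V(\vec x+s\vec n_l)\,ds$, with an error $O(\lambda^2)$ times its own norm. A screening radius in $\chi$ affects only the overall phase.

The neutrino has amplitude $\sqrt{2E}$ and spin down along the beam. It follows that $L^z=L^0\propto\psi_{L\downarrow}^*$, $\ell\propto\psi_{R\downarrow}^*$ and $\vec L_\perp\propto\psi_{L\uparrow}^*$. In units of $\sqrt{2E'}$ the component $\psi_{L\uparrow}$ is $O(\lambda)$ for both helicities, which gives the estimates used before Eq.~(\ref{M}).

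For negative helicity, $\psi_{L\downarrow}=\sqrt{2E'}\,e^{i\vec k'\cdot\vec x-i\chi}$ and $\psi_{R\downarrow}=(m/2E')\psi_{L\downarrow}$. For positive helicity, $\psi_{R\uparrow}=\sqrt{2E'}\,e^{i\vec k'\cdot\vec x-i\chi}$ and $\psi_{L\downarrow}$ is smaller by $\lambda^2$. The lower component of the second equation (\ref{Dirac}) then gives $\psi_{R\downarrow}=(P_x+iP_y)\psi_{R\uparrow}/2E'$ with a relative error $O(\lambda^2)$. The derivative produces the local transverse momentum $-\kappa\hat x+\vec K$. Collecting these results,
\begin{equation}\label{lep}
(L^0,\ \ell)=\sqrt{\frac{E}{E'}}\;e^{i\vec q\cdot\vec x+i\chi}\times
\begin{cases}(2E',\ m)&\text{helicity }-,\\ (0,\ -\kappa+K_x-iK_y)&\text{helicity }+.\end{cases}
\end{equation}

The integral $T_2$ is defined with a convergence factor because $K$ does not vanish as $z\to-\infty$. Equation (\ref{parts}) and $\partial_zK=bV'/r$ bring it to the convergent form
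\begin{equation}\label{T2}
T_2=\frac{2\pi i}{q_L}\int b\,db\,J_1(b\Delta_\perp)\int dz\,e^{iq_Lz}\,S\,\Big(wK+\frac br\,V'\Big).
\end{equation}

For the black sphere $Sw\to\delta(z-z_0)$ with $z_0=\sqrt{R^2-b^2}$. The path from the rear surface lies outside the charge, so $\Psi=\eta/(R+z_0)$ and $b^2\Psi=\eta(R-z_0)$. For $u\ll1$,
\begin{equation}
T_0=2\pi R^2\,\frac{J_1(\xi)}{\xi},\qquad
T_1=2\pi\eta\int_0^R(R-z_0)J_1(b\Delta_\perp)\,db=\frac{2\pi\eta R^2}{\xi}\Big[\frac{\sin\xi}{\xi}-J_0(\xi)\Big].
\end{equation}
Here we used $\int_0^{\pi/2}J_1(\xi\sin\beta)\cos^2\!\beta\,d\beta=(\xi-\sin\xi)/\xi^2$. This gives Eq.~(\ref{black}). In the same limit the $z$ integral in Eq.~(\ref{T2}) is that of $\partial_z(SK)$, which equals $-2\eta/b$ for $b>R$ and zero for $b<R$. Thus $T_2=-4\pi i\eta J_0(\xi)/(q_L\Delta_\perp)$ for $\Delta_\perp\gg q_L$. Equations (\ref{Ax}) and (\ref{Ay}) follow from
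\begin{equation}
\int_0^\infty\frac{J_1^2}{\xi}\,d\xi=\frac12,\qquad
\int_0^\infty\frac{J_0J_1}{\xi}\,d\xi=\frac2\pi,\qquad
\int_0^\infty\frac{J_1\sin\xi}{\xi^2}\,d\xi=\frac\pi4 ,
\end{equation}
together with $\Theta/q_L=2\kappa/D$.

For the transparent sphere $S=1$, and $w$ and $\rho$ are constant for $r<R$. Equation (\ref{Psi}) can be written as $\Psi=V-zK/b$. Only its part even in $z$ contributes to ${\rm Re}(T_1/T_0)$, and inside the sphere this part is $\eta(3R^2-b^2+z^2)/2R^3$. We set $R=1$, so that $T_0=4\pi w\tilde\jmath_1$. Replacing $\vec x$ by $i\partial/\partial\vec\Delta$ gives
\begin{equation}
\cos\alpha\;{\rm Re}\,\frac{T_1}{T_0}=-\frac{\eta}{2\tilde\jmath_1}\,\frac{\partial}{\partial\Delta_x}\Big(3+\frac{\partial^2}{\partial\Delta_x^2}+\frac{\partial^2}{\partial\Delta_y^2}-\frac{\partial^2}{\partial\Delta_z^2}\Big)\tilde\jmath_1 .
\end{equation}
Equation (\ref{transp}) follows from $\partial\tilde\jmath_n/\partial\Delta_i=-\Delta_i\tilde\jmath_{n+1}$.

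For a uniform sphere with arbitrary complex $w$, and $W=w+iq_L$, the profile is $\Gamma=(w/W)\,e^{iq_Lz_0}(1-e^{-2Wz_0})$. Since $d^2b=2\pi z_0\,dz_0$, the polar distribution (\ref{polar}) is elementary:
\begin{equation}
\Sigma=\pi R^2\,\frac{|w|^2}{|W|^2}\Big\{1+H(4R\,{\rm Re}\,w)-2\,{\rm Re}\,H(2RW)\Big\},\qquad
H(v)=\frac{2\,[1-(1+v)e^{-v}]}{v^2}.
\end{equation}

Table \ref{table} lists the scales for the targets in use.

\begin{table}[h]
\caption{Coulomb parameter, radius of the equivalent uniform sphere, the bound in Eq.~(\ref{sum}), and the expansion parameter at $E_\pi=2$ GeV.}\label{table}
\begin{tabular}{ccccc}
\hline
\ Nucleus\ &\ $\eta$\ &\ $R$ (fm)\ &\ $\eta/2R$ (MeV)\ &\ $\lambda$\ \\
\hline
C & 0.044 & 3.2 & 1.4 & 0.18\\
Ar & 0.131 & 4.4 & 2.9 & 0.15\\
Fe & 0.190 & 4.8 & 3.9 & 0.14\\
Pb & 0.598 & 7.1 & 8.3 & 0.12\\
\hline
\end{tabular}
\end{table}

\end{document}
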